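\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathrm{A}}
\newcommand{\Sy}{\mathrm{S}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{The smallest highly arc-transitive digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every fixed $r$ and all sufficiently large $t$, we determine the smallest connected $rt$-arc-transitive digraph of period $r$ other than a directed cycle. It is unique and has $r((2t+1)!/2^t)^r$ vertices. In particular, for large $s$ the smallest vertex-quasiprimitive $s$-arc-transitive digraph of valency at least $2$ has $(2s+1)!/2^s$ vertices. It follows that $s\leqslant(\frac12+o(1))\log N/\log\log N$ for connected $s$-arc-transitive digraphs of order $N$ with no directed cycle as a quotient, and this is sharp.

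\textit{Key words:} digraphs; $s$-arc-transitive; vertex-quasiprimitive; group factorizations

\textit{MSC2020:} 05C20, 05C25, 20B25
\end{abstract}

\maketitle

\section{Introduction}

In this paper a \emph{digraph} $\Gamma$ consists of a finite set $V$ of vertices and an irreflexive antisymmetric relation $\rightarrow$ on $V$. Our digraphs are regular: all vertices have the same positive number of in-neighbours and of out-neighbours, called the \emph{valency}. An \emph{$s$-arc} is a walk $v_0\rightarrow v_1\rightarrow\dots\rightarrow v_s$. If a group $G$ acts on $\Gamma$ with one orbit on $s$-arcs, then $\Gamma$ is \emph{$(G,s)$-arc-transitive}, or just \emph{$s$-arc-transitive}. By regularity, $G$ is then transitive on shorter arcs and on vertices too. We call $\Gamma$ \emph{vertex-quasiprimitive} if all nontrivial normal subgroups of $\Aut(\Gamma)$ are transitive on $V$. The \emph{period} of a connected digraph is the greatest common divisor of the lengths of its closed walks. Thus the period is at least $3$ exactly when the digraph has a directed cycle as a quotient.

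In contrast to undirected graphs, digraphs of any valency can be $s$-arc-transitive for arbitrarily large $s$. Praeger~\cite{Praeger} showed this with digraphs that wind around a long directed cycle. Some of these have only $O(s)$ vertices, but their period grows with $s$. Conder, Lorimer and Praeger~\cite{CLP} then found examples with no cyclic quotient. Theirs come from alternating and symmetric groups and are far larger.

Giudici and Xia~\cite{GX} asked whether $s$ is bounded when the group is primitive on vertices and the valency is at least $2$, and they reduced this to almost simple groups. The bound $s\leqslant2$ has since been established for many families, see for example~\cite{CCGLPX,CGP,CY,GLX}, and Yin, Feng and Xia~\cite{YFX} have found the smallest vertex-primitive $2$-arc-transitive digraph. Without primitivity, Chen and Praeger~\cite{CP} showed that a highly arc-transitive digraph with no cyclic quotient gives rise to one that admits an almost simple group. In this generality there is no absolute bound on $s$, even for quasiprimitive groups, and the problem of bounding $s$ takes the following form.

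\begin{question}\label{question}
How few vertices can a connected $s$-arc-transitive digraph of given period and valency at least $2$ have?
\end{question}

We give an exact answer when $s$ is a large multiple of the period. Put
\[
f(t)=\frac{(2t+1)!}{2^t}.
\]
This is the number of sequences of $t$ disjoint pairs in a set of size $2t+1$. These sequences are the vertices of a digraph $\Gamma(t)$, and advancing in $r$ copies of $\Gamma(t)$ in turn gives a digraph $\Gamma(r,t)$; see Construction~\ref{construction}.

\begin{theorem}\label{main}
For each positive integer $r$ there exists $t_0$ with the following property. If $t\geqslant t_0$ and $\Gamma$ is a connected $rt$-arc-transitive digraph of period $r$ and valency at least $2$, then $\Gamma$ has at least $rf(t)^r$ vertices. Equality holds if and only if $\Gamma\cong\Gamma(r,t)$.
\end{theorem}

No upper bound on the valency is assumed, and nothing is assumed about the structure of the group. We are not aware of any earlier lower bound that is superexponential in $s$. The case $r=1$ covers all quasiprimitive types at once, including the product action type whose study was left open in~\cite{GX}.

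\begin{corollary}\label{cor-qp}
For all sufficiently large $s$, the unique smallest connected vertex-quasiprimitive $s$-arc-transitive digraph of valency at least $2$ is $\Gamma(s)$.
\end{corollary}

\begin{corollary}\label{cor-log}
A connected $s$-arc-transitive digraph of fixed period, valency at least $2$ and order $N$ satisfies
\[
s\leqslant\Big(\frac12+o(1)\Big)\frac{\log N}{\log\log N}\qquad\text{as }N\to\infty.
\]
The constant $\frac12$ is best possible for every period. In particular, the bound holds and is sharp for digraphs with no directed cycle as a quotient.
\end{corollary}

The proof also gives a sharp bound for alternating and symmetric groups.

\begin{corollary}\label{cor-alt}
Let $G=\A_n$ or $\Sy_n$ with $n$ sufficiently large, and let $\Gamma$ be a connected $(G,s)$-arc-transitive digraph of valency at least $2$. Then $s\leqslant(n-1)/2$. If equality holds, then $G=\Sy_n$ and $\Gamma\cong\Gamma(s)$.
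\end{corollary}

These results depend on the classification of finite simple groups, and we do not compute $t_0$. They do not settle the question of Giudici and Xia for primitive groups.

Section~2 contains the construction and some general lemmas. In Section~3 we show that simple groups of Lie type only give digraphs that are much too large. Section~4 treats alternating and symmetric groups, where the main tool is a convexity property of the orbits of arc stabilizers. Theorem~\ref{main} and its corollaries are deduced in Section~5.

\section{Preliminaries}

All groups are finite, and actions on digraphs need not be faithful. Some relations that we construct could in principle have loops or opposite arcs, and we use the same terminology for them. This causes no difficulty. If a $2$-arc-transitive relation has a $2$-arc $u\rightarrow v\rightarrow u$, then all its $2$-arcs are closed and its valency is $1$. So a $2$-arc-transitive relation of valency at least $2$ is a digraph.

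\subsection{Group factorizations}

\begin{notation}\label{notation}
Let $\Gamma$ be a connected $(G,s)$-arc-transitive digraph with vertex set $V$ and valency $d\geqslant2$, where $s\geqslant2$. Choose a vertex $v_0$ and $g\in G$ with $v_0\rightarrow v_0^g$, and put $v_i=v_0^{g^i}$ for $i\in\Z$. Let $G_{[a,b]}$ be the pointwise stabilizer of $v_a,\dots,v_b$. Put $H_j=G_{[0,j]}$ and $H=H_0$.
\end{notation}

We have $G_{[a,b]}^g=G_{[a+1,b+1]}$, and $|H:H_j|=d^j$ for $j\leqslant s$. Connectedness gives $G=\langle H,g\rangle$. For $0\leqslant j\leqslant s-2$ the group $G_{[-1,j]}$ is transitive on the out-neighbours of $v_j$. Hence, as in~\cite[Lemma~2.2]{GX},
\begin{equation}\label{fact}
H_j=G_{[-1,j]}\,G_{[0,j+1]}=H_{j+1}^{g^{-1}}H_{j+1}\qquad(0\leqslant j\leqslant s-2).
\end{equation}
Therefore $G=\langle H_j,g\rangle$ for $j\leqslant s-1$, and the orders of $H_0,\dots,H_{s-1}$ have the same prime divisors. The latter fact is also exploited in~\cite{GLX}.

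The next lemma is a version of a familiar argument going back to Tutte and Sims.

\begin{lemma}\label{invariance}
In Notation~\ref{notation}, let $0\leqslant j\leqslant s-1$. Suppose that $G$ acts on a finite partially ordered set, and that $F$ maps the conjugates of $H_j$ and $H_{j+1}$ to this set with $F(L^x)=F(L)^x$ for $x\in G$. Suppose that $F(L)$ and $F(L')$ are comparable whenever $L\leqslant L'$. If $F(H_j)=F(H_{j+1})$, then $G$ fixes $F(H_j)$.
\end{lemma}

\begin{proof}
As $H_{j+1}^{g^{-1}}\leqslant H_j$, the element $F(H_j)^{g^{-1}}=F(H_{j+1}^{g^{-1}})$ is comparable with $F(H_j)$. Since $g$ has finite order, the two are equal. So $F(H_j)$ is fixed by $\langle H_j,g\rangle=G$.
\end{proof}

\begin{lemma}\label{independent}
Let $L=AB$ be transitive on a set $\mathcal O$. If $X\subseteq\mathcal O$ is $A$-invariant and $Y\subseteq\mathcal O$ is $B$-invariant, then $|X\cap Y|=|X||Y|/|\mathcal O|$. In particular, for each $\omega\in\mathcal O$,
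\begin{equation}\label{convex}
|\omega^L|\,|\omega^{A\cap B}|\leqslant|\omega^A|\,|\omega^B|.
\end{equation}
\end{lemma}

\begin{proof}
For $a\in A$ and $b\in B$ we have $|X^{ab}\cap Y|=|X\cap Y|$. The average of $|X^x\cap Y|$ over $x\in L$ is $|X||Y|/|\mathcal O|$. For~\eqref{convex}, take $X=\omega^A$ and $Y=\omega^B$.
\end{proof}

\subsection{Periods and normal subgroups}

Let $\Gamma$ be connected and $(G,s)$-arc-transitive of period $r$. Being finite and regular, $\Gamma$ is strongly connected. So $V$ is partitioned into classes $V_j$, $j\in\Z_r$, with all arcs from $V_j$ ending in $V_{j+1}$. Any two vertices of $V_0$ are joined by walks of every sufficiently large length divisible by $r$. The action on the classes gives an epimorphism $G\to\Z_r$, whose kernel we denote by $G^+$. The valency is $1$ if and only if $|V|=r$.

For a divisor $\ell$ of $r$, let $\Gamma^{(\ell)}$ have vertex set $V_0\cup V_\ell\cup V_{2\ell}\cup\cdots$, with an arc from $u$ to $v$ when $\Gamma$ has an $\ell$-arc from $u$ to $v$. It is connected of period $r/\ell$.

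For $K\trianglelefteq G$, the \emph{normal quotient} $\Gamma/K$ has the $K$-orbits as vertices and the images of arcs as arcs. Walks in $\Gamma/K$ lift to $\Gamma$, so $\Gamma/K$ is $(G/K,s)$-arc-transitive~\cite[Lemma~3.2]{Praeger}. It is connected, and its period divides $r$, with equality if $K\leqslant G^+$.

For $r=1$ the following is~\cite[Corollary~2.11]{GX}, and we adapt the proof given there.

\begin{lemma}\label{normal}
Suppose that $s=rt$ with $t\geqslant2$. Let $M\leqslant G^+$ be a normal subgroup of $G$ that is transitive on $V_0$. Then for each $j$, the group $M$ is transitive on the $(s-r)$-arcs starting in $V_j$.
\end{lemma}

\begin{proof}
We may take $j=0$. Choose an $r$-arc $u_0,\dots,u_r$ with $u_0\in V_0$, and $m\in M$ with $u_0^m=u_r$. Extend the arc in both directions by $u_{i+r}=u_i^m$, and let $L_i$ be the pointwise stabilizer of $u_0,u_1,\dots,u_{ir}$. As in~\eqref{fact}, $L_i=L_{i+1}^{m^{-1}}L_{i+1}$ for $i\leqslant t-2$, and so $ML_i=ML_{i+1}$. Thus $G^+=ML_0=ML_{t-1}$. Since $G^+$ is transitive on the arcs in question, so is $M$.
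\end{proof}

\subsection{Constructing the digraphs $\Gamma(r,t)$}

The digraphs $\Gamma(t)$ are in the spirit of those in~\cite{CLP}, but use fewer points. For $r=2$, a construction that doubles arc-transitivity as $\Gamma(2,t)$ does is given in~\cite{CP}.

\begin{construction}\label{construction}
Let $t\geqslant2$ and let $\Omega$ be a set of size $2t+1$. The vertices of $\Gamma(t)$ are the sequences $(P_1,\dots,P_t)$ of pairwise disjoint $2$-subsets of $\Omega$. Its arcs are the pairs of vertices of the form
\[
(P_1,\dots,P_t)\rightarrow(P_2,\dots,P_t,P)\qquad\text{with }P\neq P_1.
\]
The vertices of $\Gamma(r,t)$ are the tuples $(j;u_0,\dots,u_{r-1})$, where $j\in\Z_r$ and each $u_i$ is a vertex of $\Gamma(t)$. An arc replaces $u_j$ by one of its out-neighbours, replaces $j$ by $j+1$, and changes nothing else. Thus $\Gamma(1,t)=\Gamma(t)$.
\end{construction}

\begin{lemma}\label{example}
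$\Gamma(r,t)$ is a connected $rt$-arc-transitive digraph of valency $2$, period $r$ and order $rf(t)^r$.
\end{lemma}

\begin{proof}
Let $v=(P_1,\dots,P_t)$ with $P_i=\{a_i,b_i\}$, and let $z$ be the remaining point. The new pair in an out-neighbour of $v$ consists of $z$ and one point of $P_1$. So a $t$-arc from $v$ amounts to a choice of one point from each $P_i$. The stabilizer of $v$ in $\Sym(\Omega)$ is generated by the transpositions $(a_i,b_i)$, and is transitive on these choices. Hence $\Gamma(t)$ is $(\Sym(\Omega),t)$-arc-transitive.

The permutation $g=(a_1,\dots,a_t)(b_1,\dots,b_t,z)$ maps $v$ to an out-neighbour. Its cycle lengths are coprime, so the conjugates of $(a_1,b_1)$ under $\langle g\rangle$ generate $\Sym(\Omega)$. Hence $\Gamma(t)$ is connected. Its period is $1$, because vertex stabilizers generate $\Sym(\Omega)$.

The group $\Sym(\Omega)\wr\Z_r$ is vertex-transitive on $\Gamma(r,t)$, with $\Z_r$ shifting both $j$ and the coordinates. An $rm$-arc from a given vertex amounts to an $m$-arc of $\Gamma(t)$ in each coordinate. Taking $m=t$ gives $rt$-arc-transitivity. Taking $m$ large shows that $\Gamma(r,t)$ is connected of period $r$.
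\end{proof}

\section{Groups of Lie type}

\begin{proposition}\label{lie}
Let $c>0$ and let $s$ be sufficiently large in terms of $c$. Suppose that $T$ is a nonabelian simple group, not alternating, and that $\Gamma$ is a connected $(T,s)$-arc-transitive digraph of valency at least $2$. Then $\Gamma$ has more than $s^{cs}$ vertices.
\end{proposition}

Since $|T|\geqslant2^s$, we may assume that $T$ is of Lie type, say in characteristic $p$. Let $G\leqslant\mathrm{GL}(W)$ be an irreducible quasisimple group with $G/Z(G)\cong T$, where $W$ has dimension $n$ over a finite field of characteristic $p$. We take $W$ to be the natural module if $T$ is classical, and we take $n\leqslant248$ otherwise. Let $G$ act on $\Gamma$ through $T$, and adopt Notation~\ref{notation}. Implied constants in this section and the next are absolute. We use three known results.

\begin{itemize}
\item[(L1)] (Collins~\cite{Collins}) A subgroup $L$ of $\mathrm{GL}(W)$ with $O_p(L)=1$ has a normal subgroup of index at most $n^{O(n)}$ which is a central product of an abelian $p'$-group and quasisimple groups of Lie type in characteristic $p$. There are at most $n$ quasisimple factors. So $L$ has $O(n\log n)$ composition factors that are nonabelian or of order $p$.
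\item[(L2)] (Guralnick~\cite{Guralnick}) A proper subgroup of $p$-power index in a nonabelian simple group is a $p'$-group, except for $\A_{p^a-1}<\A_{p^a}$ with $a\geqslant2$, and $2^4{:}\A_5<\mathrm{PSU}_4(2)$ with $p=3$. Moreover, by the list in~\cite{Guralnick}, $\A_{p^a-1}$ with $a\geqslant2$ and $p^a\geqslant8$ has no proper subgroup of $p$-power index, and $\A_5$ has none of $3$-power index.
\item[(L3)] (Aschbacher and Liebeck, see~\cite[Chapter~4 and Theorem~5.2.4]{KL}) There is $\varepsilon>0$ such that, for large $n$, each irreducible maximal subgroup of a quasisimple classical group of dimension $n$ has index at least $2^{\varepsilon n^2}$, except for $\mathrm{O}_n^\pm(q)<\mathrm{Sp}_n(q)$ with $q$ even.
\end{itemize}

\begin{lemma}\label{dimension}
$s=O(n\log n)$.
\end{lemma}

\begin{proof}
We may assume that $s>n$.

\emph{Case 1: $d$ is divisible by a prime $\ell\neq p$.} Let $e$ be the $\ell$-part of $d$. A Sylow $\ell$-subgroup of $H\cap H^g$ lies in a Sylow subgroup $P$ of $H$, and in a Sylow subgroup $P^{hg}$ of $H^g$ with $h\in H$. Replacing $g$ by $hg$, we may assume that $|P:P\cap P^g|=e$. Put $P_j=\bigcap_{i=0}^jP^{g^i}$. Then $|P:P_n|\leqslant e^n$, while $|P:P_s|\geqslant e^s$ because $P_s\leqslant H_s$. So $|P_n:P_s|\geqslant2^{s-n}$.

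Over the algebraic closure $P$ is monomial. It therefore has an abelian normal subgroup $D$ of rank at most $n$ such that $P/D$ embeds in $\Sy_n$. The $\ell$-group $P/D$ has order at most $2^n$ and exponent $m\leqslant n$. Let $Q=\langle x^m\mid x\in P_n\rangle$. Then $|P_n:Q|\leqslant2^nm^n\leqslant(2n)^n$. Also $Q^{g^{-i}}\leqslant D$ for $0\leqslant i\leqslant n$, since $P_n^{g^{-i}}\leqslant P$.

For $y\in Q$ put $y_i=y^{g^{-i}}$. We show by induction on the order of $y$ that $g$ normalizes $\langle y_0,\dots,y_{n-1}\rangle$. By induction $g$ normalizes $Y=\langle y_0^\ell,\dots,y_{n-1}^\ell\rangle$. So $\langle y_0,\dots,y_n\rangle/Y$ is an elementary abelian section of $D$, and has rank at most $n$. Hence $y_b\in\langle y_0,\dots,y_{b-1}\rangle Y$ for some $b\leqslant n$. Conjugating by $g^{b-n}$ gives $y_n\in\langle y_0,\dots,y_{n-1}\rangle$, as required.

Each element of $Q$ thus lies in a subgroup of $P$ normalized by $g$. So $Q\leqslant P_s$, and $2^{s-n}\leqslant(2n)^n$.

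\emph{Case 2: $d$ is a power of $p$.} If $A$ has $p$-power index in $L$, then $O_p(A)\leqslant O_p(L)$. Indeed, if $S$ is a Sylow $p$-subgroup of $L$ containing $O_p(A)$, then $L=SA$, and so every conjugate of $S$ contains $O_p(A)$. Let $F(L)$ be the space of fixed vectors of $O_p(L)$ on $W$. Then $0\neq F(H_0)\leqslant F(H_1)\leqslant\cdots$, so $F(H_j)=F(H_{j+1})$ for some $j\leqslant n$. By Lemma~\ref{invariance} and irreducibility, $F(H_j)=W$. That is, $O_p(H_j)=1$.

Let $\mu(L)$ be the number of composition factors of $L$ that have a proper subgroup of $p$-power index. By (L1), $\mu(H_j)=O(n\log n)$. Suppose that $A<L$ has $p$-power index. Intersecting $A$ with a composition series of $L$ gives a subnormal series of $A$. Its factors are subgroups of $p$-power index in the composition factors of $L$, and at least one of them is proper. By (L2), the proper ones contribute nothing to $\mu(A)$. So $\mu(A)<\mu(L)$. Applying this to $H_j>\dots>H_s$ gives $s-j\leqslant\mu(H_j)$.
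\end{proof}

\begin{proof}[Proof of Proposition~\ref{lie}]
Suppose that $|V|\leqslant s^{cs}$. By Lemma~\ref{dimension}, $n\geqslant s^{0.9}$. So $G$ is one of $\mathrm{SL}_n(q)$, $\mathrm{SU}_n(q)$, $\mathrm{Sp}_n(q)$, $\Omega_n(q)$ and $\Omega_n^\pm(q)$.

Consider the integers $e$ with $n-\sqrt s\leqslant e\leqslant n-2$, where $e$ is odd in the unitary case and even otherwise. Put $m=2e$ in the unitary case and $m=e$ otherwise. Let $z_e$ be the largest divisor of $q^m-1$ such that $q$ has order $m$ modulo each of its prime divisors. The $z_e$ are pairwise coprime divisors of $|G|$. The standard estimates for cyclotomic polynomials give
\[
z_e\geqslant\Phi_m(q)/m\geqslant2^{\varphi(m)-2}/m\geqslant2^{n^{0.8}}\geqslant2^{s^{0.7}}.
\]
There are at least $\sqrt s/3$ values of $e$, so $\prod_ez_e>|V|=|G:H|$. Hence some prime $\ell$ divides both $|H|$ and some $z_e$. By~\eqref{fact}, $\ell$ divides $|H_j|$ for all $j\leqslant s-1$. An element of order $\ell$ has an irreducible constituent of dimension $e$ on $W$. So each of these groups $H_j$ has a composition factor on $W$ of dimension at least $n-\sqrt s>n/2$.

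A group $L$ with such a factor has a unique smallest submodule $W^+(L)$ of dimension greater than $n/2$, and a unique largest submodule $W^-(L)$ of dimension less than $n/2$. As $j$ grows, $W^+(H_j)$ decreases and $W^-(H_j)$ increases, and each changes at most $\sqrt s$ times. So there is $j$ with $2\leqslant j\leqslant s-2$ such that neither changes from $H_j$ to $H_{j+1}$. By Lemma~\ref{invariance}, $W^+(H_j)=W$ and $W^-(H_j)=0$. Thus $H_j$ is irreducible, and so are $H_2$ and $H$.

Now $|G:H_2|=|V|d^2\leqslant s^{3cs}<2^{\varepsilon n^2}$. By (L3), $G=\mathrm{Sp}_n(q)$ with $q$ even, and $H$ lies in an orthogonal group $O=\mathrm{O}_n^\pm(q)$. The subgroup $H_2\cap O'$ is normal in $H_2$ and has an element of order $\ell$, so it is irreducible by Clifford's theorem. Applying (L3) to $O'=\Omega_n^\pm(q)$ gives $O'\leqslant H_2$. Then $d^2=|H:H_2|\leqslant2$, a contradiction.
\end{proof}

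\section{Alternating and symmetric groups}

\begin{theorem}\label{alt}
Let $s$ be sufficiently large, let $G=\A_n$ or $\Sy_n$, and let $\Gamma$ be a connected $(G,s)$-arc-transitive digraph of valency at least $2$. If the orbits of $\A_n$ on vertices have size at most $f(s)$, then $n=2s+1$, $G=\Sy_n$ and $\Gamma\cong\Gamma(s)$. In particular, these orbits always have size at least $f(s)$.
\end{theorem}

Throughout this section we assume the hypotheses of the theorem, including the bound on the orbits, and we adopt Notation~\ref{notation}. As $f$ is strictly increasing, we may assume that $G$ is not transitive on $(s+1)$-arcs. From now on, orbits and transitivity refer to the natural action on $\Omega=\{1,\dots,n\}$. We have $\A_n\not\leqslant H$ and
\begin{equation}\label{index}
\log|\Sy_n:H|\leqslant\log(2f(s))=2s\log s+O(s).
\end{equation}
The $p$-part of $m!$ is at most $p^{(m-1)/(p-1)}$. So if $H$ has $o_0$ orbits and $d_p$ denotes the $p$-part of $d$, then
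\begin{equation}\label{sylow}
d_p^{\,s}\leqslant p^{(n-o_0)/(p-1)}\leqslant2^n
\end{equation}
for every prime $p$. In particular $n>s$.

\subsection{Bounding the degree}

For $L\leqslant\Sy_n$, the $3$-cycles in $L$ generate a product $\prod_i\Alt(\Delta_i)$, where the $\Delta_i$ are disjoint sets of size at least $3$. We call these sets the \emph{cells} of $L$. Each cell of a subgroup of $L$ lies in a cell of $L$. We use the following results for $m>10$.

\begin{itemize}
\item[(A1)] \cite[Theorem~D]{LPS} If $\A_m$ or $\Sy_m$ is a product of two subgroups, then one of them lies between $\A_{m-k}$ and $\Sy_{m-k}\times\Sy_k$ for some $k$ with $0\leqslant k\leqslant5$.
\item[(A2)] \cite[Theorem~5.2A]{DM} A subgroup of $\A_m$ of index less than $\frac12\binom{m}{\lfloor m/2\rfloor}$ has a cell of size greater than $m/2$.
\end{itemize}

\begin{lemma}\label{bochert}
Let $m\geqslant1$. If no cell of $L\leqslant\Sy_n$ has size greater than $m$, then $|\Sy_n:L|\geqslant(n/(30m))^{n/2}$.
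\end{lemma}

\begin{proof}
Let $\Omega_1$ be the set of points in no cell, let $n_1=|\Omega_1|$, and let $K=L\cap\Sym(\Omega_1)$. We bound $|K|$ by Bochert's argument. Take $Y\subseteq\Omega_1$ of largest size with $K\cap\Sym(Y)=1$. If $|Y|<n_1/2$, then some $1\neq x\in K$ is supported outside $Y$. For a point $\omega$ moved by $x$, some $1\neq y\in K$ is supported in $Y\cup\{\omega\}$. The two supports meet in $\omega$ alone, so $[x,y]$ is a $3$-cycle, which is impossible. Hence $|K|\leqslant n_1!/\lceil n_1/2\rceil!\leqslant n^{n_1/2}$.

If the cells have sizes $m_1,\dots,m_k$, it follows that $|L|\leqslant n^{n_1/2}\prod_i(n\cdot m_i!)$. Now
\[
n\cdot m_i!\leqslant(nm_i)\cdot m_i\cdot m_i^{m_i-2}\leqslant2^{m_i}(nm_i)^{m_i/2}.
\]
So $|L|\leqslant2^n(nm)^{n/2}$, and the lemma follows from $n!\geqslant(n/\mathrm e)^n$.
\end{proof}

\begin{lemma}\label{crude}
$n=O(s\log s)$ and $\log d=O(\log^2s)$.
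\end{lemma}

\begin{proof}
Suppose that $H$ has a cell $\Delta$ with $|\Delta|>2n/3$. Write $H=AB$ with $A=G_{[-1,0]}$ and $B=A^g$. By (A1), one factor induces on $\Delta$ a group with a normal subgroup $\Alt(\Delta')$, where $|\Delta\setminus\Delta'|\leqslant5$. As $|\Delta'|>n-|\Delta|$, that factor contains $\Alt(\Delta')$. Since $A$ and $B$ are conjugate, their largest cells both lie in $\Delta$ and omit the same number $k\leqslant5$ of its points. By Lemma~\ref{independent}, $k^2/|\Delta|$ is an integer, so $k=0$. Then $\Delta$ is fixed by $\langle H,g\rangle=G$. So $\Delta=\Omega$ and $\A_n\leqslant H$, a contradiction.

If $H$ has a cell $\Delta$ with $n/120<|\Delta|\leqslant2n/3$, then $\Delta$ has fewer than $120$ images under $H$, and so
\[
|\Sy_n:H|\geqslant\binom{n}{|\Delta|}\Big/120\geqslant2^{n/120}/120.
\]
Otherwise Lemma~\ref{bochert} gives $|\Sy_n:H|\geqslant2^n$. In both cases $n=O(s\log s)$ by~\eqref{index}. The bound on $d$ follows from $d^s\leqslant n!$.
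\end{proof}

\begin{lemma}\label{cells}
Every cell of $H$ has size less than $\sqrt s$.
\end{lemma}

\begin{proof}
Suppose that the largest size of a cell of $H$ is $m\geqslant\sqrt s$. The set of cells of size $m$ is not $G$-invariant. So by Lemma~\ref{invariance}, one of them, say $\Delta$, is not a cell of $H_1$. Thus $\Alt(\Delta)$ fixes $v_0$ but not $v_1$. As $g$ has finite order, there is a least $a\geqslant1$ such that $\Alt(\Delta)$ does not fix $v_{-a}$. For $0\leqslant i<a$, the group $\Alt(\Delta^{g^i})$ fixes $v_0,\dots,v_i$ but not $v_{i+1}$. So these sets $\Delta^{g^i}$ are distinct cells of $H$. By Lemma~\ref{crude}, $a\leqslant n/m\leqslant s-1$.

By a conjugate of~\eqref{fact}, the group $L=G_{[1-a,0]}$ is the product of $A=G_{[-a,0]}$ and $B=G_{[1-a,1]}$. Both factors have index $d$ in $L$. The set $\Delta$ is a cell of $L$, but not of $A$ or $B$. Let $\mathcal O$ be the $L$-orbit containing $\Delta$. It is a union of cells $\Delta_i$ of $L$ of size $m$. By (A2) and Lemma~\ref{crude}, each $\Delta_i$ contains a cell of $A$ of size greater than $m/2$. Let $X$ be the set of points of $\mathcal O$ outside these cells of $A$. Then $X$ is nonempty and $A$-invariant. Counting its images under $\prod_i\Alt(\Delta_i)\leqslant L$ gives
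\[
d\geqslant\prod_i\binom{m}{|X\cap\Delta_i|}\geqslant2^{|X|}.
\]
So $|X|=O(\log^2s)$. In the same way $B$ has a nonempty invariant set $Y\subseteq\mathcal O$ of size $O(\log^2s)$. Then $0<|X||Y|/|\mathcal O|<1$, contrary to Lemma~\ref{independent}.
\end{proof}

\begin{lemma}\label{degree}
The valency $d$ and the orders of the composition factors of $H$ are bounded by an absolute constant, and $n\leqslant(2+o(1))s$. If $d=2$, then $H$ is a $2$-group.
\end{lemma}

\begin{proof}
By Lemmas~\ref{bochert} and~\ref{cells}, $|\Sy_n:H|\geqslant(\sqrt s/30)^{n/2}$. So $n\leqslant9s$ by~\eqref{index}. Now~\eqref{sylow} gives $d_p\leqslant2^9$ for all $p$, and $d$ is bounded.

Let $R(L)$ be the smallest normal subgroup of $L$ such that all composition factors of $L/R(L)$ have order at most $d!$. Then $R$ preserves inclusions and $R(R(L))=R(L)$. Since $|H:H_1|=d$, we have $R(H)\leqslant H_1$, and so $R(H)=R(H_1)$. By Lemma~\ref{invariance}, $R(H)$ is normal in $G$, and hence trivial. This proves the assertions about the structure of $H$.

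A permutation group of degree $n$ with composition factors of bounded order has order $2^{O(n)}$~\cite{BCP}. So~\eqref{index} gives $n\log n\leqslant2s\log s+O(s)$.
\end{proof}

\subsection{Orbits of arc stabilizers}

\begin{lemma}\label{intransitive}
$H_j$ is intransitive for some $j\leqslant s/2$.
\end{lemma}

\begin{proof}
Suppose not. First let $d=2$. For $j\leqslant s/2$, the centralizer of the transitive $2$-group $H_j$ in $\Sy_n$ is nontrivial and semiregular. These centralizers form an increasing chain of groups of order at most $n$, so two consecutive ones coincide. By Lemma~\ref{invariance}, $G$ normalizes a nontrivial semiregular group, which is absurd.

Now let $d>2$. By~\eqref{sylow} and Lemma~\ref{degree}, $d$ has no prime divisor greater than $3$, so it is divisible by $3$ or by $4$. Put $p=3$ if $3$ divides $d$, and $p=2$ otherwise. Let $K(L)$ be the subgroup generated by the elements of $L$ that move at most $9$ points. The orbits of $K(H_j)$ form a block system for $H_j$, and these systems refine as $j$ grows. So $K(H_j)$ and $K(H_{j+1})$ have the same orbits for some $j\leqslant\log_2n$. By Lemma~\ref{invariance}, the group $K=K(H_j)$ is trivial or transitive.

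A Sylow $p$-subgroup $Q$ of $H_j$ has order at least $p^{2(s-j)/(p-1)}$. By Lemma~\ref{degree}, it has index $p^{o(n)}$ in a Sylow subgroup of $\Sy_n$. The latter contains a product $Y_1\times\dots\times Y_m$ of $m=\lfloor n/p^2\rfloor$ copies of $\Z_p\wr\Z_p$, on disjoint sets of size $p^2$. Let $A_i$ and $B_i$ be the projections to $Y_i$ of $Q\cap(Y_1\cdots Y_i)$ and $Q\cap(Y_i\cdots Y_m)$ respectively. Then
\[
\prod_i|Y_i:A_i|=\prod_i|Y_i:B_i|=|Y_1\cdots Y_m:Q\cap(Y_1\cdots Y_m)|=p^{o(n)}.
\]
So $A_i=B_i=Y_i$ for some $i$. Taking commutators gives $1\neq Y_i'\leqslant Q$. Hence $K\neq1$, and $K$ is transitive.

Consider a system of maximal proper blocks for $K$. Some generator of $K$ moves a block, so the blocks have size at most $4$. The group induced on them is primitive of degree at least $n/4$, and has a nonidentity element moving at most $9$ points. By Jordan's theorem on minimal degree~\cite[Section~3.3]{DM}, such a group contains the alternating group when its degree is large. This contradicts Lemma~\ref{degree}.
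\end{proof}

\begin{lemma}\label{valency}
The orbits of $H$ have bounded size, and $d=2$.
\end{lemma}

\begin{proof}
Let $j\leqslant s/2$ be least such that $H_j$ is intransitive, and let $m$ be the largest size of an $H_j$-orbit. Then $2\leqslant m<n$, so the set of orbits of size $m$ is not $G$-invariant. By Lemma~\ref{invariance}, one of them splits under $H_{j+1}$. It contains an $H_{j+1}$-orbit of size between $m/d$ and $m/2$.

Put $\lambda_i=\sum_{\omega\in\Omega}\log_2|\omega^{H_i}|$. We have just shown that $\lambda_j-\lambda_{j+1}\geqslant m/d$. For $i\leqslant s-2$, the two factors of $H_i$ in~\eqref{fact} are conjugate to $H_{i+1}$, and their intersection is conjugate to $H_{i+2}$. So~\eqref{convex} gives
\[
\lambda_i-\lambda_{i+1}\leqslant\lambda_{i+1}-\lambda_{i+2}.
\]
Therefore $n\log_2m\geqslant\lambda_j\geqslant(s-j)m/d\geqslant sm/(2d)$. By Lemma~\ref{degree}, $m$ is bounded. If $j>0$, then $m\geqslant n/d$ because $H_{j-1}$ is transitive. So $j=0$, which proves the first assertion.

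If $d>2$, then $d$ is divisible by $4$ or by an odd prime. Then~\eqref{sylow} gives $2s\leqslant n-o_0\leqslant(1-1/m)n$. This contradicts Lemma~\ref{degree}.
\end{proof}

\subsection{Classification}

\begin{proof}[Proof of Theorem~\ref{alt}]
Since $d=2$ and $G$ is not transitive on $(s+1)$-arcs, the stabilizer of an $s$-arc fixes both out-neighbours of its last vertex. By strong connectedness it is trivial. So $H_s=1$ and $|H|=2^s$. If $n\geqslant2s+2$, then the $\A_n$-orbits on $V$ have size at least $n!/2^{s+1}>f(s)$. Hence $n\leqslant2s+1$.

For $0\leqslant j<s$, let $u_j$ be the number of $H_j$-orbits that split under $H_{j+1}$. Each of them splits into two halves, so
\begin{equation}\label{count}
n=o_0+u_0+\dots+u_{s-1}.
\end{equation}
The group $H$ is nontrivial and intransitive, so $u_0\geqslant1$ by Lemma~\ref{invariance}.

Let $j\leqslant s-2$, and put $A=G_{[-1,j]}$ and $B=H_{j+1}$. Then $H_j=AB$, and $g$ conjugates the pair $(A,A\cap B)$ to $(H_{j+1},H_{j+2})$. By~\eqref{convex}, if an $H_j$-orbit splits under $B$, then every $A$-orbit inside it splits under $A\cap B$. Therefore $u_j\leqslant u_{j+1}$. Moreover, if $u_j=u_{j+1}=1$, then the orbits that split at these two steps have the same size.

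If $u_0\geqslant2$, then~\eqref{count} gives $n\geqslant2s+2$. So there is $b$ with $1\leqslant b\leqslant s$ such that $u_j=1$ for $j<b$ and $u_j\geqslant2$ for $b\leqslant j<s$. At each of the first $b$ steps, one orbit of a fixed size $m$ is replaced by two of size $m/2$. So $H$ has at least $b$ orbits of size $m$.

We claim that $H$ also has an orbit of size $m/2$. The groups $H$ and $H^g$ contain $H_1$ and have the same multiset of orbit sizes. So the orbits of each arise by merging two $H_1$-orbits of size $m/2$. If the claim fails, then $H_1$ has only two orbits of this size, and so $H$ and $H^g$ have the same orbits. Then $G=\langle H,g\rangle$ preserves a nontrivial partition of $\Omega$, a contradiction.

Thus $o_0\geqslant b+1$, and~\eqref{count} gives
\[
n\geqslant(b+1)+b+2(s-b)=2s+1.
\]
Equality holds, so $o_0=b+1$ and $2s+1=bm+m/2$. As $m$ is a power of $2$, this forces $m=2$ and $b=s$.

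Now $u_{s-1}=1$, so $H_{s-1}$ is generated by a transposition $x$, and $G=\Sy_n$. Let $P_i$ be the support of $x^{g^{i-s}}$. By~\eqref{fact}, the transpositions on $P_1,\dots,P_s$ generate $H$. Since $|H|=2^s$, these pairs are disjoint. So $H$ is the stabilizer of the vertex $(P_1,\dots,P_s)$ of $\Gamma(s)$. The element $g$ maps this vertex to $(P_2,\dots,P_{s+1})$, and $P_{s+1}\neq P_1$ because $H^g\neq H$. Hence $v_0^y\mapsto(P_1,\dots,P_s)^y$, for $y\in G$, is an isomorphism from $\Gamma$ to $\Gamma(s)$.
\end{proof}

\section{Digraphs of arbitrary period}

The passage to simple groups below follows the normal quotient strategy of~\cite{CP,Praeger}. To obtain an exact result we have to keep track of all the simple factors at once.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $s=rt$, let $\Gamma$ be as in the theorem, and let $G\leqslant\Aut(\Gamma)$ be transitive on $s$-arcs. Suppose that $|V|\leqslant rf(t)^r$. By Lemma~\ref{example}, it is enough to prove that $\Gamma\cong\Gamma(r,t)$.

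Let $K\leqslant G^+$ be a normal subgroup of $G$, maximal subject to being intransitive on $V_0$. Then $\Gamma/K$ satisfies the same hypotheses, and $G/K$ acts faithfully on it. If $\Gamma/K\cong\Gamma(r,t)$, then counting vertices shows that $\Gamma\cong\Gamma/K$. So we may assume that $K=1$. Let $M$ be a minimal normal subgroup of $G$ contained in $G^+$. It is transitive on $V_0$, so Lemma~\ref{normal} applies to it. In particular $\Gamma^{(r)}$, which has period $1$ and valency at least $2$, is $(M,t-1)$-arc-transitive. Thus $M$ does not induce a regular group on $V_0$, and so it is nonabelian. Write $M=T_1\times\dots\times T_k$ with the $T_i$ simple. Let $M_i=\prod_{j\neq i}T_j$, and let $R_i(v)$ be the projection of $M_v$ to $T_i$.

\emph{Step 1: $R_i(v)\neq T_i$ for all $i$ and $v$.}
Let $u\in V_0$, and suppose that $R_i(u)=T_i$ for all $i$. By Scott's lemma~\cite{Scott}, $M_u$ is a product of full diagonal subgroups of disjoint subproducts of $M$. Omitting one factor from each subproduct gives a normal subgroup of $M$ that is regular on $V_0$. By Lemma~\ref{normal}, applied to $M$ and $\Gamma^{(r)}$, this subgroup is arc-transitive on $\Gamma^{(r)}$, which is impossible. So there is $i$ such that the groups $R_i(u)$, $u\in V_0$, are proper subgroups of $T_i$. They are conjugate in $T_i$.

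Any vertex $v$ lies on an $r$-arc from some $u\in V_0$ to some $w\in V_0$. Since $M$ is transitive on the $r$-arcs starting in $V_0$, we have $M_v=M_{uv}M_{vw}$. So $R_i(v)\subseteq R_i(u)R_i(w)$. A group is never the product of two conjugate proper subgroups, so $R_i(v)\neq T_i$. Conjugating by $G$ gives the same for all $i$.

Fix $v\in V_0$ and put $n_i=|T_i:R_i(v)|$. Since $M_v\leqslant\prod_iR_i(v)$,
\begin{equation}\label{product}
f(t)^r\geqslant|V_0|=|M:M_v|\geqslant n_1\cdots n_k.
\end{equation}

\emph{Step 2: each $T_i$ is alternating.}
The quotient $\Delta_i=\Gamma^{(r)}/M_i$ has period $1$ and $n_i>1$ vertices, so its valency is at least $2$. It is $(T_i,t-1)$-arc-transitive, and in particular $R_i(v)\neq1$. By~\eqref{product}, $n_i\leqslant(t-1)^{3r(t-1)}$. So Proposition~\ref{lie} shows that $T_i\cong\A_n$, where $n$ is large because $|T_i|\geqslant2^{t-1}$.

\emph{Step 3: $k=r$ and $n_i=f(t)$ for all $i$.}
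Let $G_i=N_G(T_i)$ and $C_i=C_G(T_i)$. The image of $G_i$ in $\Z_r$ has some index $\ell$, independent of $i$. This index divides both $r$ and $k=|G:G_i|$. The group $G_i$ is vertex-transitive on $\Gamma^{(\ell)}$. It is transitive on the $s_1$-arcs of $\Gamma^{(\ell)}$, where
\[
s_1=s/\ell\quad\text{if }k=\ell,\qquad s_1=(s-r)/\ell\quad\text{if }k\geqslant2\ell.
\]
Indeed, in the first case $G_i$ is the full stabilizer in $G$ of the vertex set of $\Gamma^{(\ell)}$. In the second case we use $M\leqslant G_i$ and Lemma~\ref{normal}.

Let $\Sigma_i=\Gamma^{(\ell)}/C_i$. Suppose that it has valency $1$. Then $T_i$ acts trivially on it, and hence so does $M$. Thus $C_i\cap G^+$ is transitive on $V_0$. So $T_i$ has a transitive centralizer in its action on $\Delta_i$, which forces $R_i(v)=1$. This contradicts Step~2, so $\Sigma_i$ has valency at least $2$.

The group $G_i/C_i$ is $\A_n$ or $\Sy_n$. Its socle has orbits of size at most $n_i$ on the vertices of $\Sigma_i$, because $R_i(v)\leqslant M_vC_i$. By Theorem~\ref{alt}, $n_i\geqslant f(s_1)$. So~\eqref{product} gives $f(t)^r\geqslant f(s_1)^k$. By Stirling's formula,
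\begin{equation}\label{stirling}
\log f(x)=2x\log x+(\log2-2)x+O(\log x).
\end{equation}
If $k\geqslant2\ell$, then $k\log f(s_1)\geqslant(4-o(1))s\log s$, whereas $r\log f(t)=(2+o(1))s\log s$. So $k=\ell\leqslant r$, and
\[
0\geqslant k\log f(s/k)-r\log f(s/r)=2s\log(r/k)+O(r\log s).
\]
Hence $k=r$ and $s_1=t$, and equality holds throughout~\eqref{product}. Thus $n_i=f(t)$ and $M_v=\prod_iR_i(v)$. By Theorem~\ref{alt} again, $n=2t+1$ and $\Sigma_i\cong\Gamma(t)$. So $|R_i(v)|=2^{t-1}$. Also $\Delta_i\cong\Gamma(t)$, since $\Sigma_i$ is a quotient of $\Delta_i$ with the same number of vertices.

\emph{Step 4: $\Gamma\cong\Gamma(r,t)$.}
By vertex-transitivity, these conclusions about $M_v$ hold at every vertex. So $V_j=\prod_iV_{i,j}$ as an $M$-set, where $V_{i,j}$ is the set of $M_i$-orbits on $V_j$ and has size $f(t)$. The arcs from $V_j$ to $V_{j+1}$ form one $M$-orbit. This orbit is a product of $T_i$-orbits $\rho_{i,j}\subseteq V_{i,j}\times V_{i,j+1}$. Let $d_{i,j}$ be the valency of $\rho_{i,j}$.

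By Lemma~\ref{normal}, $M_v$ is transitive on the $r(t-1)$-arcs from $v$. In the $i$th coordinate this gives
\[
\Big(\prod_jd_{i,j}\Big)^{t-1}\leqslant|R_i(v)|=2^{t-1}.
\]
So $\prod_jd_{i,j}\leqslant2$ for each of the $r$ values of $i$. On the other hand, for each of the $r$ values of $j$, the product $\prod_id_{i,j}$ is the valency of $\Gamma$ and so is at least $2$. We can therefore index the factors by $\Z_r$ so that $d_{j,j}=2$ and $d_{i,j}=1$ for $i\neq j$.

For $j\neq i$ the relation $\rho_{i,j}$ is a bijection. Use these bijections to identify all the sets $V_{i,j}$ for a given $i$. Then $\rho_{i,i}$ becomes the arc relation of $\Delta_i\cong\Gamma(t)$. So an arc from $V_j$ advances the $j$th coordinate along an arc of $\Gamma(t)$ and leaves the others unchanged. That is, $\Gamma\cong\Gamma(r,t)$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor-qp}--\ref{cor-alt}]
If the valency is at least $2$, then $\Aut(\Gamma)^+$ is a nontrivial normal subgroup. So the digraphs in Corollary~\ref{cor-qp} have period $1$. Conversely, a nontrivial intransitive normal subgroup of $\Aut(\Gamma(s))$ would give a quotient that contradicts Theorem~\ref{main} with $r=1$. So $\Gamma(s)$ is vertex-quasiprimitive, and Corollary~\ref{cor-qp} follows.

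For Corollary~\ref{cor-log}, apply Theorem~\ref{main} with $t=\lfloor s/r\rfloor$. By~\eqref{stirling}, $\log N\geqslant(2-o(1))s\log s$ as $s\to\infty$, which gives the bound. The digraphs $\Gamma(r,t)$ show that it is sharp.

Finally, suppose that $s\geqslant(n-1)/2$ in Corollary~\ref{cor-alt}. Then $|V|\leqslant n!/2^s\leqslant f(s)$, and Theorem~\ref{alt} applies.
\end{proof}

\end{document}
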